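# Surface Tension of Quantum Liquids in Lower Dimensions: Beyond the Local Density Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the surface tension of untrapped quantum liquids in quasi-one-dimensional and one-dimensional geometry. When the beyond mean-field energy is treated locally, we obtain a closed formula valid for any two-body, beyond mean-field and repulsive three-body couplings that support a liquid. We then remove the local density approximation for the liquid bound by two-body attraction and three-body repulsion. The Bogoliubov determinant of its edge is a ratio of Gamma functions, which yields the first quantum correction to the surface tension exactly. In terms of the saturation density and chemical potential, the result is $\sigma\simeq\frac14\rho_s\sqrt{2|\mu_s|}-0.188|\mu_s|$ for $\hbar=m=1$. Neither of the two natural local approximations reproduces the correction.

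## I. INTRODUCTION

Self-bound droplets have been produced in dipolar condensates [1] and in Bose mixtures [2]. Their stability is explained by the beyond mean-field (BMF) energy, which is repulsive in three dimensions [3] and attractive in one [4]. An older route to a dilute liquid, due to Bulgac [5], balances two-body attraction against three-body repulsion. This mechanism also operates in one dimension [6].

Adusumalli, Senapati, Singh and Khan [7] combined the two mechanisms in quasi-one-dimensional (Q1D) and one-dimensional (1D) geometry. Using special solutions in cnoidal traps of strength $V_0$, they found $\sigma_{Q1D}=\frac13\sqrt{-V_0/g_3}$ and $\sigma_{1D}=\frac13(V_0/g_2)^2$, where $g_2$ and $g_3$ are the BMF and three-body couplings. They inferred that a trap is necessary, that the BMF term is irrelevant in Q1D, and that the three-body term is irrelevant in 1D. However, free edges are known whenever just two of the interactions compete [3–5, 8], and the surface energy of 1D mixtures has been computed by quantum Monte Carlo methods [9].

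The analytical calculations of BMF surface tensions known to us, including the recent wall tension of Ref. [10], use the local density approximation (LDA). For Bulgac's liquid the bulk quantum correction is known [11], but the LDA has no justification at the surface. The edge is only one healing length wide, and the local sound velocity is imaginary in its outer part. One must instead sum the zero-point energies of the true modes, as has been done for relativistic kinks [12, 13] and for the cubic bright soliton [14]. We are not aware of such a result for the surface of a Bose liquid. Our main aim is to obtain it in closed form in one dimension.

The paper is arranged as follows. Section II introduces the local models and the zero-point energy. In Sec. III we solve for the free edge and its Bogoliubov modes, and calculate the surface tension. The main result is Eqs. (27)–(29). We conclude in Sec. IV, and the Appendix contains the estimates for the large-droplet limit.

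## II. THEORETICAL MODELS

### Quasi-One-Dimensional and One-Dimensional Systems

We set $\hbar=m=1$. Without the trap, the two equations of Ref. [7] are

$$i\psi_t=-\tfrac12\psi_{xx}+\left(g_2|\psi|+g_1|\psi|^2+g_4|\psi|^3+g_3|\psi|^4\right)\psi, \tag{1}$$

with $g_2=0$ in Q1D and $g_4=0$ in 1D. Here $g_1$ is the two-body coupling, $g_3\ge0$ is the three-body coupling, and $g_4$ or $g_2$ is the local BMF coupling. A uniform state of amplitude $\phi$ has energy per particle

$$e(\phi)=\tfrac23g_2\phi+\tfrac12g_1\phi^2+\tfrac25g_4\phi^3+\tfrac13g_3\phi^4 . \tag{2}$$

A liquid exists when $e$ attains a negative global minimum $\mu_0=-\kappa^2/2$ at some $\phi_0=\sqrt{\rho_0}>0$. This is our only further assumption on the couplings. Following Refs. [5, 7], the surface tension is

$$\sigma_0=\int dx\left[\tfrac12\phi_x^2+\phi^2\big(e(\phi)-\mu_0\big)\right], \tag{3}$$

which we minimize over profiles joining the vacuum to the liquid.

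### Inclusion of Zero-Point Fluctuations

To go beyond the LDA, we let the BMF energy arise from the Hamiltonian

$$\hat H=\int dx\left[\tfrac12\hat\psi_x^\dagger\hat\psi_x+\tfrac{g_1}{2}\hat\psi^{\dagger2}\hat\psi^2+\tfrac{g_3}{3}\hat\psi^{\dagger3}\hat\psi^3\right],\qquad g_1<0<g_3 . \tag{4}$$

Its mean-field equation is Eq. (1) with $g_2=g_4=0$, so that

$$\rho_0=\frac{3|g_1|}{4g_3},\qquad \kappa^2=\frac{3g_1^2}{8g_3},\qquad \epsilon\equiv\frac{\kappa}{\rho_0}=\sqrt{\frac{2g_3}{3}} . \tag{5}$$

In units of $\kappa$ and $\rho_0$ the action is proportional to $1/\epsilon$. Hence Bogoliubov (one-loop) theory gives the complete correction of relative order $\epsilon$. The logarithmic cutoff dependence of the three-body contact first enters at relative order $\epsilon^2$.

The mean-field droplet [15] with chemical potential $-B\kappa^2/2$ has density $B\rho_0\,n(z)$, where $z=\sqrt B\,\kappa x$ and

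$$n(z)=\frac1{1+2e^{-\ell}\cosh 2z},\qquad B=1-4e^{-2\ell}. \tag{6}$$

Its particle number obeys $\epsilon N=\operatorname{artanh}\sqrt B=\ell+O(e^{-2\ell})$. Integrating $dE_0/dN=-B\kappa^2/2$ gives

$$E_0(N)=\mu_0N+\tfrac12\rho_0\kappa\tanh(\epsilon N). \tag{7}$$

With $D=d/dz$ and $L_0=1-D^2$, the amplitude and phase fluctuations are governed by $L_\pm=L_0+V_\pm$, where

$$V_+=-12n+15Bn^2,\qquad V_-=-4n+3Bn^2 . \tag{8}$$

Since $N$ increases with $B$, the spectrum of $L_+L_-$ is real and nonnegative [16]. The ground-state energy of the normal-ordered quadratic Hamiltonian is

$$E_1=\frac{B\kappa^2}{4}\operatorname{Tr}\left[\sqrt{L_+L_-}-\tfrac12(L_++L_-)\right]. \tag{9}$$

The phase and translation modes enter with zero frequency. We now use $\int_0^\infty\ln\frac{p^2+w^2}{q^2+w^2}\,dw=\pi(p-q)$ and $\int_0^\infty\frac{p\,dw}{p^2+w^2}=\frac\pi2$ to pass to imaginary frequency:

$$E_1=\frac{B\kappa^2}{4\pi}\int_0^\infty F_\ell(w)\,dw,\qquad F_\ell=\ln\mathcal D_\ell(w)-t(w)\int(V_++V_-)\,dz . \tag{10}$$

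Here

$$\mathcal D_\ell=\det\frac{L_+L_-+w^2}{L_0^2+w^2},\qquad t(w)=\operatorname{Re}\frac1{2\sqrt{1+iw}} . \tag{11}$$

The subtraction in Eq. (10) removes the term linear in $V_\pm$, and the integral converges.

The determinant is computed by the Jost–Pais formula [17], which we use in the following form. Put $a_{1,2}=\sqrt{1\pm iw}$. Let $u_1,u_2$ solve

$$(L_+L_-+w^2)u=0 \tag{12}$$

with $u_j\sim e^{a_jz}$ as $z\to-\infty$. Then $\mathcal D_\ell$ is the determinant of the coefficients of the two growing exponentials at $z\to+\infty$. Equation (12) has no $D^3$ term, so its Wronskians are constant. Since the droplet is even,

$$\mathcal D_\ell=\frac{\operatorname{Wr}[u_1(z),u_2(z),u_1(-z),u_2(-z)]}{W(a_1,a_2)}, \tag{13}$$

where $W(k_1,k_2)=-4k_1k_2(k_1^2-k_2^2)^2$ is the Wronskian of $e^{k_1z},e^{k_2z},e^{-k_1z},e^{-k_2z}$.

## III. ANALYTICAL SOLUTIONS

### Analytical Solution in Q1D and 1D

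The polynomial $e-\mu_0$ has a double zero at $\phi_0$. With $s=\phi/\phi_0$ we can therefore write

$$2(e-\mu_0)=\kappa^2(1-s)^2R(s)^2,\qquad R(s)=\sqrt{1+\nu s+\lambda s^2},\qquad \lambda=\frac{2g_3\rho_0^2}{3\kappa^2}. \tag{14}$$

The linear term of $e$ is absent in Q1D and the cubic term is absent in 1D. Comparing coefficients gives

$$\begin{aligned}
\text{Q1D:}&\quad \nu=2, & g_1\rho_0&=(\lambda-3)\kappa^2, & g_4\rho_0^{3/2}&=\tfrac52(1-\lambda)\kappa^2,\\
\text{1D:}&\quad \nu=2\lambda, & g_1\rho_0&=(1-3\lambda)\kappa^2, & g_2\rho_0^{1/2}&=\tfrac32(\lambda-1)\kappa^2 .
\end{aligned} \tag{15}$$

Thus $\rho_0,\kappa>0$ and $\lambda\ge0$ parametrize all the liquids. The three-body term vanishes at $\lambda=0$, and the local BMF term vanishes at $\lambda=1$.

Completing the square, the integrand of Eq. (3) is at least $\rho_0\kappa\,s(1-s)R\,s_x$. Equality holds precisely when

$$s_x=\kappa\,s(1-s)R(s). \tag{16}$$

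This equation has a monotone solution from $s=0$ to $s=1$, unique up to translation. It is the free edge of the liquid.

### Analytical Solution of the Bogoliubov Equations

We next consider the left edge of a large droplet of Eq. (4). With $X=z+\ell/2$ and $\ell\to\infty$, its density is

$$n=\frac{\zeta}{1+\zeta},\qquad \zeta=e^{2X},\qquad n'=2n(1-n).$$

As in stability theory [18], we factorize $L_\pm$ through their zero modes $f=\sqrt n$ and $f'$:

$$f^{-1}L_-f=-(D+2-2n)D,\qquad f^{-1}L_+f=-(D+2-4n)(D+2n).$$

In the product of these operators, the two middle factors combine to give $(D+2n)(D+2-2n)=D(D+2)$, which has constant coefficients. Setting $u=f\theta$, Eq. (12) becomes $[(D+2-4n)(D+2)D^2+w^2]\theta=0$. Multiplication by $1+\zeta$ yields

$$\left[D^2(D+2)^2+w^2\right]\theta+\zeta\left[D^2(D^2-4)+w^2\right]\theta=0 . \tag{17}$$

Since $D=2\zeta\,d/d\zeta$, this is a generalized hypergeometric equation. Define

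$$b_{1,2}=\sqrt{1+w/2}\pm\sqrt{1-w/2}.$$

The solutions behave as $\zeta^{\alpha_j}$ in the vacuum and as $\zeta^{\beta_l}$ in the liquid, with

$$\alpha_{1,2}=\frac{a_{1,2}-1}2,\qquad \alpha_{3,4}=\frac{-a_{1,2}-1}2,\qquad \beta_{1,2}=-\beta_{3,4}=\frac{b_{1,2}}2 .$$

The two solutions with $f\theta_j\sim e^{a_jX}$ in the vacuum are

$$\theta_j=\zeta^{\alpha_j}\,{}_4F_3\big(\{\alpha_j-\beta_k\}_{k=1}^4;\{1+\alpha_j-\alpha_k\}_{k\ne j};-\zeta\big),\qquad j=1,2 .$$

By the connection formula, Eq. 16.8.8 of Ref. [19], $\theta_j=\sum_lC_{jl}\,\zeta^{\beta_l}[1+O(1/\zeta)]$ in the liquid, where

$$C_{jl}=\frac{\pi\,p_jq_l}{\sin\pi(\alpha_j-\beta_l)},\qquad p_j=\frac{\prod_{k\ne j}\Gamma(1+\alpha_j-\alpha_k)}{\prod_k\Gamma(\alpha_j-\beta_k)},\qquad q_l=\frac{\prod_{k\ne l}\Gamma(\beta_l-\beta_k)}{\prod_k\Gamma(1+\beta_l-\alpha_k)} . \tag{18}$$

Isolated values of $w$ at which the $\beta_l$ differ by integers are covered by continuity.

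We need only the minor $M=C_{11}C_{22}-C_{12}C_{21}$, which connects the growing solutions on the two sides. It is of Cauchy type:

$$\det_{j,l\le2}\frac1{\sin\pi(\alpha_j-\beta_l)}=-\frac{\sin\pi(\alpha_1-\alpha_2)\,\sin\pi(\beta_1-\beta_2)}{\prod_{j,l\le2}\sin\pi(\alpha_j-\beta_l)} .$$

By Euler's reflection formula, these sines cancel all the Gamma functions in $p_1p_2q_1q_2$ whose two indices are both at most 2. We are left with

$$M=\frac{a_1-a_2}{b_1-b_2}\prod_{j,l=1}^2\frac{\Gamma\!\left(1+\frac{a_j+a_l}2\right)\Gamma\!\left(\frac{b_j+b_l}2\right)}{\Gamma\!\left(\frac{a_j+b_l-1}2\right)\Gamma\!\left(\frac{a_j+b_l+3}2\right)} . \tag{19}$$

We can now evaluate Eq. (13) at the centre of a large droplet, where the two growing solutions dominate. This gluing of two fronts is familiar from the theory of wide pulses [20] and is justified in the Appendix. At fixed $w>0$,

$$e^{-\ell\Delta}\mathcal D_\ell\to M^2\,\frac{W(b_1,b_2)}{W(a_1,a_2)}\equiv J(w)^2,\qquad \Delta=b_1+b_2-a_1-a_2 . \tag{20}$$

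Writing $\gamma(y)=\sqrt y\,\Gamma(y)$, we obtain the determinant of a single edge:

$$J(w)=\prod_{j,l=1}^2\frac{\gamma\!\left(\frac{a_j+a_l}2\right)\gamma\!\left(\frac{b_j+b_l}2\right)}{\Gamma\!\left(\frac{a_j+b_l-1}2\right)\Gamma\!\left(\frac{a_j+b_l+3}2\right)} . \tag{21}$$

The factors are positive or occur in conjugate pairs, so $J>0$. The Taylor and Stirling series give

$$J=\frac{w^{3/2}}{16}\left[1+O(w^2)\right],\qquad \frac{\ln J}{\sqrt2}=-\frac{9}{4w^{1/2}}+\frac{11}{32w^{3/2}}-\frac{227}{640w^{5/2}}+O(w^{-7/2}), \tag{22}$$

for small and large $w$ respectively.

### Calculation of Surface Tension

We begin with the local models. Equations (3) and (16) give

$$\sigma_0=\rho_0\kappa\,S,\qquad S=\int_0^1s(1-s)R(s)\,ds . \tag{23}$$

Let $R_1=R(1)$ and $I_k=\int_0^1s^kR\,ds$. Integrating $(R^3)'$ and $(sR^3)'$ reduces $I_1$ and $I_2$ to the elementary integral $I_0$. For $\lambda>0$ we find

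$$\begin{aligned}
S&=\left(1+\frac{5\nu}{8\lambda}\right)\left(\frac{R_1^3-1}{3\lambda}-\frac{\nu I_0}{2\lambda}\right)+\frac{I_0-R_1^3}{4\lambda},\\
I_0&=\frac{(2\lambda+\nu)R_1-\nu}{4\lambda}+\frac{4\lambda-\nu^2}{8\lambda^{3/2}}\ln\frac{2\lambda+\nu+2\sqrt\lambda R_1}{\nu+2\sqrt\lambda}.
\end{aligned} \tag{24}$$

The known two-interaction cases are recovered. At $\lambda=0$, Eq. (23) gives $S=3(1+\sqrt3)/35$ in Q1D [3] and $S=1/6$ in 1D [4]. At $\lambda=1$ it gives $S=1/4$ in both geometries [5].

The sound velocity follows from $c^2=\phi_0^2e''(\phi_0)/4$, so $c=\kappa R_1/2$. Since $s<R(s)/R_1\le1$ for $0\le s<1$,

$$\tfrac16\rho_0c<\sigma_0\le\tfrac13\rho_0c . \tag{25}$$

Both constants are optimal. The upper one is attained in 1D at $\lambda=0$, and the lower one is approached in Q1D as $\lambda\to\infty$.

Further, $\sigma_0=\int_0^{\phi_0}\phi\sqrt{2(e-\mu_0)}\,d\phi$, and $e$ is stationary at $\phi_0$. For each coupling $g$ we therefore have

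$$\frac{\partial\sigma_0}{\partial g}=\int_0^{\phi_0}\frac{\phi\,[\partial_ge(\phi)-\partial_ge(\phi_0)]}{\sqrt{2(e-\mu_0)}}\,d\phi<0 . \tag{26}$$

Thus the surface tension is positive without a trap, and it depends strictly on all three interactions in both geometries. The different conclusions of Ref. [7] arise because the profiles used there are supported by the trap and are not free liquid–vacuum interfaces.

We now turn to the zero-point energy. Up to exponentially small terms, $\int n\,dz=\ell$ and $\int n(1-n)\,dz=1$, so that $\int(V_++V_-)\,dz=2\ell-18$. Equations (10) and (20) then give

$$F_\ell=\ell(\Delta-2t)+2(\ln J+9t)+\mathcal R_\ell .$$

The Appendix shows that $\int_0^\infty\mathcal R_\ell\,dw=-\pi^2/(6\ell)+O(\ell^{-2})$.

The bulk term is elementary. Since $b_1+b_2=\sqrt{4+2w}$, an antiderivative of $\Delta-2t$ is

$$\tfrac13(4+2w)^{3/2}-\tfrac43\operatorname{Im}a_1^3-2\operatorname{Im}a_1 .$$

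It vanishes at infinity and equals $8/3$ at $w=0$. In the edge term we may replace $t$ by $(8w)^{-1/2}$, because the difference of these two functions has zero integral. Adding Eq. (7), the energy of a large droplet through one loop is

$$E(N)=\mu_sN+2\sigma-\frac{\pi\kappa^2}{24\,\epsilon N}+O\!\left(\frac{\kappa^2}{(\epsilon N)^2}\right),\qquad \mu_s=-\frac{\kappa^2}2\left(1+\frac{4\epsilon}{3\pi}\right), \tag{27}$$

with

$$\boxed{\ \sigma=\frac{\rho_0\kappa}4+C\kappa^2,\qquad C=\frac1{4\pi}\int_0^\infty\left[\ln J(w)+\frac{9\sqrt2}{4\sqrt w}\right]dw\ } \tag{28}$$

and $J$ given by Eq. (21). The integral converges at both ends by Eq. (22).

The extensive part of Eq. (27) contains the usual 1D BMF energy density $-2c^3/3\pi$, with $c=\kappa$. The $1/N$ term is the phonon Casimir energy $-\pi c/(24L)$ of a segment of length $L=N/\rho_0$ [21]. Working at fixed $N$ also avoids the dependence on the kink position that affects zero-point energies of kinks joining inequivalent vacua [13].

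To obtain a decimal value of $C$, we evaluated Eq. (21) by hand from the series for $\ln\Gamma$:

| $w$ | $1/4$ | $1/2$ | $1$ | $2$ | $4$ | $8$ | $16$ |
|---|---|---|---|---|---|---|---|
| $-\ln J$ | 4.85920 | 3.84653 | 2.91058 | 2.13413 | 1.54265 | 1.10599 | 0.78836 |

We apply the trapezoidal rule in $\ln w$ on the nodes $w=2^k$, using Eq. (22) outside the table. This gives $4\pi C\approx2.816$. The even and odd nodes taken separately give $2.816$ and $2.817$. Hence

$$C\approx0.224 . \tag{29}$$

Equation (28) is exact, whereas Eq. (29) is a quadrature estimate and not a rigorous enclosure.

Two checks are available. First, second-order perturbation theory in $V_\pm$, which makes no use of Eq. (17), gives at large $w$

$$\ln J+9t\simeq-\frac{\sqrt2}{32w^{3/2}}\int\left(V_+^2+V_-^2-6V_+V_--28n\right)dX=\frac{47\sqrt2}{32w^{3/2}} .$$

This agrees with Eq. (22), since $9t=\frac{9\sqrt2}{4\sqrt w}\left(1+\frac1{2w}+\dots\right)$.

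Second, we can test the treatment of the zero modes on the purely cubic soliton. Its known modes [22] give the integrand $\operatorname{Re}\left[4\ln\frac{a_1-1}{a_1+1}+\frac8{a_1}\right]$ in Eq. (10). The bracket is analytic for $\operatorname{Im}w<0$ and decays as $|w|^{-3/2}$, so $E_1=0$. This matches the absence of an $N^2$ term in the exact energy $-g_1^2(N^3-N)/24$ [23].

Equation (28) can be expressed through measurable quantities. At density $y\rho_0$ the bulk energy per particle is

$$\kappa^2\left[-y+\tfrac12y^2-\frac{2\epsilon}{3\pi}\frac{(3y^2-2y)^{3/2}}{y}\right].$$

To first order in $\epsilon$, its minimum lies at $\rho_s=\rho_0(1+10\epsilon/3\pi)$. Eliminating $\rho_0$ and $\kappa$ to the same order, we obtain

$$\sigma=\tfrac14\rho_s\sqrt{2|\mu_s|}+2\left(C-\frac1\pi\right)|\mu_s|\approx\tfrac14\rho_s\sqrt{2|\mu_s|}-0.188\,|\mu_s| . \tag{30}$$

Fluctuations thus raise the surface tension at fixed couplings, by a relative amount $4C\epsilon\approx0.73\sqrt{g_3}$. They lower it at fixed saturation density and binding energy.

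Finally, we compare with the LDA. A local energy density $-\frac{2}{3\pi}\kappa^3h(n)$ with $h(1)=1$ reproduces the bulk energy. Inserting it in Eq. (3) to first order gives

$$C_{\rm loc}=\frac1{3\pi}\int_0^1\frac{n-h(n)}{n(1-n)}\,dn .$$

The quadratic nonlinearity of Eq. (1) corresponds to $h=n^{3/2}$ and yields $C_{\rm loc}=2(1-\ln2)/3\pi\approx0.065$. Alternatively, one may use the local sound velocity and discard the imaginary part. Then $h=(3n^2-2n)^{3/2}$ for $n>2/3$ and $h=0$ otherwise, which yields

$$C_{\rm loc}=\frac{2-\ln2+\frac{\sqrt3}2\ln(2+\sqrt3)}{3\pi}\approx0.260 .$$

The first estimate is too small by a factor of about 3.4, and the second is too large by about 16%. Both errors are of the same order in $\epsilon$ as the correction itself, so their relative size does not decrease at weak coupling.

## IV. CONCLUSION

We have determined the surface tension of free quantum liquids at two levels. Within the local Q1D and 1D models of Ref. [7], it is given by Eqs. (23) and (24) for all admissible couplings and obeys the sharp bounds (25). It needs no trap, and none of the three interactions is redundant. For the liquid stabilized by three-body repulsion, we have gone beyond the local models and summed the zero-point energy of the inhomogeneous droplet exactly. This gives the BMF surface tension (28) and the parameter-free relation (30), which can serve as a benchmark for many-body calculations and density functionals.

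The second result is exact at one-loop order. We have not bounded the higher orders of the loop expansion, and we have not treated the additional spin branch of a binary mixture beyond the LDA.

## APPENDIX: THE LARGE-DROPLET LIMIT

We estimate $\mathcal R_\ell$ in three frequency ranges. The positive constants $K$, $k$ and $\delta$ are independent of $\ell$ and $w$. On the left half of the droplet, the potentials and their derivatives differ from those of a single edge by $O(e^{2z-\ell})$. The edge potentials approach their limits as $e^{-2|X|}$.

**High frequencies.** Write $\mathcal D_\ell=\det(1+GV)$, with $V=\operatorname{diag}(V_+,V_-)$ and

$$G=\begin{pmatrix}L_0&w\\-w&L_0\end{pmatrix}^{-1},\qquad |G(z-z')|\le Kw^{-1/2}e^{-|z-z'|\sqrt{w/2}} .$$

For $w\ge w_1$, with $w_1$ large and fixed, the series $F_\ell=\sum_{j\ge2}(-1)^{j+1}\operatorname{Tr}(GV)^j/j$ converges. Its $j$th term is the integral of a density bounded by $K^jw^{1/2-j}$. This density depends on the potential at distance $d$ with weight at most $e^{-4d}$.

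We replace $V$ by the single-edge potential in the density on each half of the droplet, and extend the integral of its excess over the bulk value to infinity. This shows that $F_\ell$ is an affine function of $\ell$ up to $O(e^{-\delta\ell}w^{-3/2})$. The same argument, or Eq. (20) at fixed $w$, identifies the coefficients. Hence $\int_{w_1}^\infty\mathcal R_\ell\,dw$ is exponentially small.

**Intermediate frequencies.** For $0<w\le w_1$, consider the six $2\times2$ minors $Y=u_1\wedge u_2$ formed from the vectors $(u_j,u_j',u_j'',u_j''')$. They obey a linear first-order system whose limiting exponents are sums of pairs of the original exponents. The dominant exponent is $a_1+a_2$ in the vacuum and $b_1+b_2$ in the liquid.

After the dominant exponential is removed, the forward propagator is bounded in the vacuum and grows at most linearly in the liquid, uniformly in $w$. The linear growth comes from the double exponent at $w=0$. By Gronwall's inequality, replacing the half droplet by a single edge changes the normalized $Y$ at the centre by $O(\ell^ke^{-\ell})$.

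Fix a small $w_0\le1/8$. For $w_0\le w\le w_1$, the exponent $b_1+b_2$ is separated from the rest by the gap $2\operatorname{Re}b_2\ge\delta$. The asymptotic theory of linear systems [24] then gives Eq. (20) with a uniformly exponentially small error. The same argument applies at any fixed $w>0$.

For $w\le w_0$ we must also keep the exponent $b_1-b_2$. The other exponents are lower by nearly 2. For the single edge, normalized by $u_j\sim e^{a_jX}$, we therefore have uniformly

$$Y=M\left[e^{b_1X}\wedge e^{b_2X}+r\,e^{b_1X}\wedge e^{-b_2X}\right]+O\!\left(e^{(b_1+b_2-1)X}\right).$$

Here $rM$ is Eq. (19) with $b_2$ replaced by $-b_2$. Using $b_2=w/2+O(w^3)$ and $a_{1,2}=1\pm iw/2+O(w^2)$, we find $r=-1+O(w)$.

We insert this expression and its mirror image in Eq. (13). The cross terms vanish because they contain a repeated exponential, and $W(b_1,-b_2)=-W(b_1,b_2)$. Since $W(a_1,a_2)=16w^2\sqrt{1+w^2}$,

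$$e^{-\ell\Delta}\mathcal D_\ell=J^2\left(1-r^2e^{-2b_2\ell}\right)+O\!\left(w^{-2}\ell^ke^{-\ell/2}\right).$$

The main term is at least $\delta w^3\min(1,w\ell)$ for large $\ell$. The relative error is therefore exponentially small for $w\ge\ell^{-4}$. Moreover, $r^2e^{-2b_2\ell}=\exp\{-w\ell[1+O(w^2+\ell^{-1})]\}$. It follows that

$$\int_{\ell^{-4}}^{w_1}\mathcal R_\ell\,dw=\int_0^\infty\ln\left(1-e^{-w\ell}\right)dw+O(\ell^{-2})=-\frac{\pi^2}{6\ell}+O(\ell^{-2}).$$

**Lowest frequencies.** The function $\mathcal D_\ell$ is analytic for $|w|<1$. Since $\int|V|\,dz=O(\ell)$, the Volterra equations for $u_j$ give $|\mathcal D_\ell|\le e^{K\ell}$ for $|w|\le3/4$. We also have $\mathcal D_\ell(w_0)\ge e^{-K\ell}$ from the preceding step.

By Jensen's formula, $\mathcal D_\ell$ has $O(\ell)$ zeros in $|w|\le1/2$. Dividing them out and applying Harnack's inequality gives

$$\int_0^\eta|\ln\mathcal D_\ell|\,dw\le K\ell\,\eta|\ln\eta|$$

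for small $\eta$. With $\eta=\ell^{-4}$ this is $O(\ell^{-3}\ln\ell)$, and the explicit terms in $\mathcal R_\ell$ obey the same bound on this interval. Adding the three ranges proves the estimate used in Eq. (27).
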